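# Attainable Regions of Chemical Networks and Applications to the Energy Cost of Kinetic Proofreading

Claude

*Autonomous unpublished manuscript*

**Abstract**

We solve Horn's attainable region problem, which asks what compositions can be obtained from a given feed by reaction and mixing, in apparatus of arbitrary design. For any Lipschitz kinetics on a compact class, the least residence time needed to produce $c$ from $c_0$ equals the supremum of $V(c)-V(c_0)$ over the convex functions $V$ that increase at rate at most one under reaction. The optimum is approached by finite networks of stirred tanks at steady state, with arbitrarily small traces of additives, and unsteady operation cannot improve on it. The recycle loops required can be arbitrarily long, even for reversible networks of deficiency zero. As an application of the method, the least dissipation per signal of a kinetic proofreading scheme with error $\varepsilon$ and off-rate ratio $\lambda$ is shown to be of exact order $\varepsilon^{-1/(\lambda-1)}$.

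## 1 Introduction

Consider the system of differential equations

$$w_a\dot x_a=\sum_b q_{ba}(x_b-x_a)+w_af(x_a),\qquad a=1,\dots,m. \tag{1}$$

It describes a chemical network with rate law $f$ running in $m$ stirred tanks. Tank $a$ has volume $w_a$ and composition $x_a$, and $q_{ba}\ge0$ is the flow from $b$ to $a$. The sum includes a feed of fixed composition $c_0$. A single closed tank obeys $\dot x=f(x)$.

Sontag [28] studied the single tank, for McKeithan's model of T-cell receptor proofreading [22] and for the deficiency zero networks that include it. He asked two kinds of questions. The first was whether solutions converge to equilibrium. This has since been settled for all weakly reversible networks of deficiency zero: see [3] for one linkage class, [6, 25] for the general case, and [20] for an account. The second concerned design: which steady compositions can be imposed by manipulating flows?

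A very general question of the second kind was posed by Horn [15] in 1964. Suppose that only $f$ and $c_0$ are given. We may choose the tanks and flows in (1), or any other apparatus in which nothing takes place except reaction and mixing. Which compositions can be produced, and how large must the apparatus be? Horn called the set of these compositions the *attainable region*. To show that a point belongs to it, one exhibits a reactor. The difficulty is to show that a point does not, since every design must then be excluded.

One obstruction is supplied by the entropy-like Lyapunov function of Horn and Jackson [16], on which [28] is based. It decreases under reaction and, being convex, under mixing. We will prove that, for arbitrary kinetics, *convex functions are the only obstructions*. More precisely, the least residence time (volume per unit of product flow) with which $c$ can be produced is

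$$\tau(c)=\sup\big\{V(c)-V(c_0)\ :\ V\text{ convex},\ \langle\nabla V,f\rangle\le1\big\}. \tag{2}$$

It follows that every unachievable convex specification can be refuted by a single convex polynomial. It also follows that periodic operation, whose study goes back to Horn and Lin [17], cannot outperform the best steady design.

There is a large engineering literature on Horn's problem, surveyed in [24]. Glasser, Hildebrandt, and Crowe [13] found necessary conditions that the region must satisfy. Sets constructed to meet them are called candidate regions, because the conditions do not guarantee that nothing has been missed. Feinberg and Hildebrandt [10] proved structure theorems for the boundary, which suggest that extreme points are always reached by three classical reactor types in simple combination. We will show that *there is no bound on the complexity of the combination*, even in dimension three.

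Outer bounds by hyperplanes were given in [1]. Linear programs that search over networks of prescribed units were introduced in [4, 19] and developed into the "shrink-wrap" method of [21]. This is the closest earlier work, and our proof starts from a program of that kind. Kaihnsa [18] studied the smallest convex forward-invariant set containing the feed (see also [5]), which in general is smaller than Horn's region. To our knowledge, the exact formula (2) is new. Its form is inspired by duality in optimal control [12, 30], by the relation between convex functions and martingales [29], and by Feinberg and Lavine's use of separation theorems in thermodynamics [11].

The paper is arranged as follows. Section 1.1 works through an example, and Section 2 states the results. Section 3 specializes to McKeithan's system and states the application to proofreading. Section 4 contains the necessity of the convex inequalities and a smoothing lemma. Section 5 constructs optimal reactors, Section 6 treats recycle, and Section 7 proves the proofreading bounds.

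### 1.1 Reaction and Mixing

As is usual in this subject, density is constant and transport treats all species alike. Selective separation is not allowed.

Take the reaction $A+B\rightleftharpoons2B$ with both rate constants equal to one, and a feed of pure $A$ at unit concentration. The concentration $x\in[0,1]$ of $B$ has rate $f(x)=x(1-2x)$, and $c_0=0$. A closed tank filled with feed never produces any $B$. However, a flow tank with residence time $2$ has the steady state $x=1/4$. Its effluent can be diluted with feed, or sent down a tube to react further. These designs have residence times

$$8c\quad(0\le c\le\tfrac14),\qquad 2+\ln\frac{2c}{1-2c}\quad(\tfrac14\le c<\tfrac12).$$

Now let $V$ be as in (2). Since $V'$ is nondecreasing, $V'(x)\le1/\max_{y\ge x}f(y)$ for $x<1/2$. The right side is itself nondecreasing, and its integral from $0$ to $c$ is exactly the expression above. Thus (2) says that no apparatus improves on these two designs.

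## 2 Definitions and Statements of Main Results

The following data are fixed throughout:

- a compact convex polytope $P\subset\mathbb R^d$ with nonempty interior, the set of compositions;
- a compact metric space $U$ of settings, such as temperatures or catalysts, which may be a single point;
- a continuous map $f:P\times U\to\mathbb R^d$ with $|f(x,u)-f(y,u)|\le L|x-y|$;
- a feed $c_0\in P$, possibly on the boundary.

The main example is a stoichiometric class of a mass-conserving mass-action system, in coordinates on its affine hull. If the class is unbounded, $P$ may be any polytope of permitted compositions. No invariance is assumed.

**Definition 2.1** A *tank network* consists of finitely many inlets, finitely many tanks, and one outlet $*$. Each inlet $b$ has a composition $x_b\in P$, and one inlet is the feed. Each tank $a$ has a volume $w_a>0$, a composition $x_a\in P$, and a setting $u_a\in U$. There are flows $q_{ba}\ge0$ from inlets and tanks to tanks and the outlet. We require $\sum_bq_{b*}=1$ and, for each tank,

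$$\sum_bq_{ba}=\sum_bq_{ab},\qquad\sum_bq_{ba}(x_b-x_a)+w_af(x_a,u_a)=0. \tag{3}$$

The *product* is $\sum_bq_{b*}x_b$ and the *residence time* is $\sum_aw_a$. The *impurity* is the total flow from inlets other than the feed.

To describe a steady design of any kind, pick a solvent molecule at random from the product and trace it backward. Let $X_t$ be the composition around it $t$ time units ago, and let $\theta$ be the time since it entered with the feed. The composition of a mixture is the mean of those of its constituents, so $X$ is a martingale once the effect of reaction is added back. We take this as the definition of a general design.

**Definition 2.2** A *history* consists of a filtered probability space, a stopping time $\theta$, an adapted càdlàg process $X$ with values in $P$, and an adapted absolutely continuous process $A$ with $A_0=0$, such that:

1. $\dot A_t\in\operatorname{conv}f(X_t,U)$ for almost every $t<\theta$;
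2. $X_t=c_0$ and $A_t=A_\theta$ for $t\ge\theta$;
3. $X+A$ is a martingale.

Its *product* is $\mathbb EX_0$ and its *residence time* is $\mathbb E\theta$. The *attainable region* $\mathcal A$ is the set of products of histories with finite residence time.

A polynomial $V$ is *admissible* if it is convex on $P$ and

$$\langle\nabla V(x),f(x,u)\rangle\le1\qquad\text{for all }u\in U \tag{4}$$

at every $x\in P$. We define $\tau(c)\in[0,\infty]$ as the supremum of $V(c)-V(c_0)$ over admissible polynomials. It is a convex, lower semicontinuous function of $c$.

The main result is proved in Sections 4 and 5.

**Theorem 1** *For $c\in P$ and $0\le T<\infty$, the following are equivalent.*

a. *There is a history with product $c$ and residence time at most $T$.*

b. *For every $\varepsilon>0$ there is a tank network with product within $\varepsilon$ of $c$, residence time at most $T+\varepsilon$, and impurity at most $\varepsilon$.*

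c. *$V(c)-V(c_0)\le T$ for every admissible polynomial $V$.*

*In particular, $\mathcal A=\{\tau<\infty\}$, and the least residence time for $c\in\mathcal A$ exists and equals $\tau(c)$.*

**Corollary 2.3** Let $G\subseteq P$ be nonempty, closed, and convex. Exactly one of the following holds: some point of $G$ is the product of a history with residence time at most $T$, or one admissible polynomial satisfies $V-V(c_0)>T$ on all of $G$.

*Proof.* The admissible polynomials form a convex set, and $V(c)-V(c_0)$ is convex in $c$ and linear in $V$. The minimax theorem [27] gives $\min_G\tau=\sup_V\min_G\,(V-V(c_0))$. Now apply Theorem 1. ∎

**Example 2.4** The impurity in Part b cannot be set to zero. Write $x=(s,z)\in[0,2]\times[-2,2]^2$, identify $z$ with a complex number, and take

$$c_0=0,\qquad f(s,z)=\big(1,\,(2-s+\mathrm i)z\big).$$

Let $\theta$ be exponential with mean one and $X_t=(1,e^{-\mathrm it})$ for $t<\theta$. This defines a history with product $(1,1)$. It represents a ring-shaped tube that receives feed along its whole length.

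On the other hand, every tank network without impurity has $z=0$ in all tanks. Indeed, each tank has $s>0$, so we may let $\rho$ be the largest value of $|z|/s$. Suppose that $\rho>0$, and consider a tank $x=(s,z)$ attaining it. Its mixed inflow $(s',z')=x-tf(x)$, where $t>0$, must satisfy $|z'|\le\rho s'$. But $s(2-s)\le1$ gives

$$|z'|>(1-t(2-s))\rho s\ge\rho(s-t)=\rho s',$$

a contradiction. □

**Unsteady operation**

Now let the feed be the only inlet, and allow everything else to depend on time. The flows are locally integrable, the settings are measurable, and the volumes are positive and bounded. The volumes and the compositions $x_a(t)\in P$ are absolutely continuous and satisfy

$$\dot w_a=\sum_bq_{ba}-\sum_bq_{ab},\qquad w_a\dot x_a=\sum_bq_{ba}(x_b-x_a)+w_af(x_a,u_a). \tag{5}$$

The initial contents are arbitrary. Let $Q(t)=\int_0^t\sum_bq_{b*}$ be the amount of product collected.

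**Theorem 2** *Suppose that, along some sequence of times,*

$$Q(t)\to\infty,\qquad\frac1{Q(t)}\int_0^t\sum_bq_{b*}x_b\to c,\qquad\frac1{Q(t)}\int_0^t\sum_aw_a\to T<\infty.$$

*Then $c$ and $T$ satisfy the equivalent conditions of Theorem 1.*

This is proved in Section 4.1, where tubes and diffusion are also discussed.

**Recycle**

For the next result there are no settings. A *flowsheet* is a finite family of reactors, each with one outlet, and a *mixture* is a convex combination of the feed and of these outlets. Each reactor is of one of two types.

- A *tank* has a state $c=y+tf(c)$, where $t>0$ and $y$ is a mixture. Its outlet is $c$.
- A *tube* has states $c(t)$, $0\le t\le t_1$, where $t_1>0$ and $\dot c=f(c)+\beta(t)(y(t)-c)$. Here $\beta\ge0$ is integrable, and $c(0)$ and the $y(t)$ are mixtures. Its outlet is $c(t_1)$.

Tubes include plug flow and differential sidestream reactors, so all three classical types are covered. Draw an arrow from one reactor to another when the outlet of the first enters the second. The strongly connected components of this graph are the *blocks* of the flowsheet.

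**Theorem 3** *For every $k\ge3$ and $r>0$ there is a reversible, mass-conserving mass-action system of deficiency zero, with a species $X_1$, such that the following hold for all feeds in a nonempty relatively open subset of a class.*

a. *A loop of $k$ tanks, without impurity, produces $X_1$ at concentration at least $1/10$.*

b. *In every flowsheet whose blocks have fewer than $k$ reactors each, the concentration of $X_1$ is everywhere at most $r$.*

*Properties a and b also hold for a mass-action system with four species and three-dimensional classes, if reversibility and deficiency zero are not required.*

The number of blocks in Part b is unrestricted. Thus no construction that adjoins boundedly many classical reactors at a time can find the attainable region in general. By contrast, when separation is allowed, $d+1$ tanks always suffice [9]. The proof is in Section 6.

## 3 Deficiency Zero, and McKeithan's System

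Let $P$ be a compact positive class of a weakly reversible deficiency zero system, with positive equilibrium $\bar x$. The function $H(x)=\sum_i(x_i\ln(x_i/\bar x_i)-x_i)$ is convex, continuous on $P$, and nonincreasing along solutions [16, 28]. Lemma 4.3 below, applied to large multiples of $H$, gives $H\le H(c_0)$ on $\mathcal A$. Theorem 3 shows that reaching all of $\mathcal A$ may nonetheless require elaborate recycle.

For McKeithan's system it does not. Its equations are

$$\dot C_0=k_1RM-(k_{-1,0}+k_{p,0})C_0,\qquad\dot C_i=k_{p,i-1}C_{i-1}-(k_{-1,i}+k_{p,i})C_i\quad(1\le i\le N),$$

where $k_{p,N}=0$, and $R=R^*-\sum C_i$ and $M=M^*-\sum C_i$ are the free receptor and ligand. The polytope $P$ is given by $C_i,R,M\ge0$ and is forward invariant.

**Proposition 3.1** For McKeithan's system, the closure of $\mathcal A$ is the smallest closed convex forward-invariant set $K$ containing $c_0$.

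*Proof.* By (4), $\tau(x(t))\le\tau(x(0))+t$ along solutions. Hence $\overline{\mathcal A}$ is closed, convex, and forward invariant, so it contains $K$.

For the converse we use a polyhedral norm, in the spirit of [2]. Given two solutions $C,C'$, put $\delta_i=C_i-C_i'$ and $\delta_*=-\sum_i\delta_i$. Then $RM-R'M'=(M+R')\delta_*$. So $\delta$ satisfies the forward equation of a time-dependent Markov chain on $\{*,0,\dots,N\}$, and the norm $|\delta_*|+\sum_i|\delta_i|$ is nonincreasing. The distance to $K$ in this norm is therefore a convex function that is nonincreasing along solutions. By Lemma 4.3, applied to its large multiples, it vanishes on $\mathcal A$. ∎

### 3.1 The Cost of Kinetic Proofreading

Proofreading [14, 22] spends free energy in order to distinguish two ligands that differ only in their dissociation rates. We ask how much must be spent if McKeithan's chain may be replaced by any network.

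A *scheme* has a free state $0$ and bound states $1,\dots,N$. The transition $i\to j$ has rate constant $k_{ij}\ge0$, with $k_{ij}>0$ exactly when $k_{ji}>0$, and the resulting graph is connected. State $i$ also emits a signal and returns to $0$ at rate $e_i\ge0$, with some $e_i>0$. With complexes $R+M,C_1,\dots,C_N$, this is a network of the class studied in [28].

For the wrong ligand, each $k_{i0}$ is multiplied by a fixed $\lambda>1$. At steady state the ratios $z_i=C_i/(RM)$ are the unique, and positive, solution of

$$k_{0i}+\sum_{j\ge1}k_{ji}z_j=\Big(\mu k_{i0}+e_i+\sum_{j\ge1}k_{ij}\Big)z_i,\qquad1\le i\le N. \tag{6}$$

Write $x_i$ for the solution with $\mu=1$, write $y_i$ for that with $\mu=\lambda$, and put $x_0=1$. The signal rate is $J=\sum e_ix_i$ and the *error* is $\sum e_iy_i/J$. The *cost* is $D/J$, where

$$D=\sum_{i<j,\ k_{ij}>0}(k_{ij}x_i-k_{ji}x_j)\ln\frac{k_{ij}x_i}{k_{ji}x_j}.$$

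This is the free energy dissipated per correct signal, in thermal units. The emission step is not charged.

**Theorem 4** *Let $\Gamma(\varepsilon)$ be the infimum of the cost over all schemes, of any size, with error at most $\varepsilon\in(0,1]$. There is a constant $C_\lambda$ such that*

$$\big((2\lambda-1)\varepsilon\big)^{-1/(\lambda-1)}-1\ \le\ \Gamma(\varepsilon)\ \le\ C_\lambda\,\varepsilon^{-1/(\lambda-1)}.$$

*The upper bound is achieved by a reversible McKeithan chain with unequal rates, and it remains true if the dissipation of the wrong ligand is added to $D$.*

For instance, if $\lambda=2$, no scheme attains error $10^{-4}$ for less than $3300$ thermal units per signal.

The cost of particular schemes has long been studied [7]. For chains, the same exponent appears in the many-stage limit of the count of futile cycles in [31]. Theorem 4 concerns the dissipation itself, for arbitrary topology and arbitrary driving forces. See also [8] for recent lower bounds on general networks.

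The link with reactors is that each bound state acts as a tank holding both ligands. Transitions between bound states treat the two alike, and so amount to mixing. The lower bound will follow from a convex function, with dissipation in the role of volume.

## 4 Some Preliminary Facts

### 4.1 Convex Balances, and Proof of Theorem 2

**Lemma 4.1** If a history has product $c$ and $\mathbb E\theta<\infty$, then $\tau(c)\le\mathbb E\theta$.

*Proof.* Let $V$ be admissible. For $s<s'$, convexity and the martingale property give

$$\mathbb EV(X_{s'})-\mathbb EV(X_s)\ge\mathbb E\langle\nabla V(X_s),X_{s'}-X_s\rangle=-\mathbb E\langle\nabla V(X_s),A_{s'}-A_s\rangle.$$

Sum over a partition of $[0,t]$ and let its mesh tend to zero. Since $\dot A$ is bounded and $X$ has only countably many jumps, dominated convergence and (4) give

$$\mathbb EV(X_t)-\mathbb EV(X_0)\ge-\mathbb E\int_0^t\langle\nabla V(X_s),\dot A_s\rangle\,ds\ge-\mathbb E\theta.$$

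Now let $t\to\infty$, and use Jensen's inequality $V(c)\le\mathbb EV(X_0)$. ∎

*Proof of Theorem 2.* Let $V$ be admissible, normalized by $V(c_0)=0$. By (5), (4), and convexity,

$$\frac d{dt}\big(w_aV(x_a)\big)\le\sum_bq_{ba}V(x_b)-\sum_bq_{ab}V(x_a)+w_a.$$

On summing over tanks, the internal flows cancel and the feed contributes zero. Hence

$$\int_0^t\sum_bq_{b*}V(x_b)\le\int_0^t\sum_aw_a+O(1).$$

Divide by $Q(t)$, apply Jensen's inequality, and pass to the limit. This gives $V(c)\le T$, which is Part c of Theorem 1. ∎

**Remark 4.2** The proof used only that, in each unit, the accumulation and net outflow of $V$ together do not exceed the volume. Other units have this property too.

In a steady tube parametrized by volume, with flow $q$ and sidestream $y$, we have $(qx)'=f+q'y$ and $q'\ge0$. Hence $(qV(x))'\le1+q'V(y)$.

For a classical solution of $\partial_tx+\operatorname{div}(xv-\kappa\nabla x)=f$, with $\operatorname{div}v=0$ and a common diffusivity $\kappa\ge0$, convexity gives

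$$\partial_tV(x)+\operatorname{div}\big(V(x)v-\kappa\nabla[V(x)]\big)\le1.$$

Suppose that the total flux at an inlet is that of a stream $y$, and that there is no diffusive flux through the rest of the boundary. The influx of $V$ per unit flow is then $V(x)+\langle\nabla V(x),y-x\rangle\le V(y)$. So Theorem 2 remains valid when such units are included. □

### 4.2 A Smoothing Property

The convex functions that arise below may have unbounded gradients near the boundary of $P$, as $x\ln x$ does. The Lipschitz property of $f$ is just enough to compensate.

**Lemma 4.3** Let $V$ be continuous and convex on $P$, and suppose that (4) holds at every interior point where $V$ is differentiable. Then $V(c)-V(c_0)\le\tau(c)$ for all $c\in P$.

*Proof.* Let $\omega$ be the modulus of continuity of $V$, and choose a ball in $P$ with center $o$ and radius $2\varrho$. Let $\chi$ be a smooth probability density supported in the unit ball. For $0<\delta<1$ put

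$$W(x)=\int V(y)\chi(z)\,dz,\qquad y=(1-\delta)x+\delta(o+\varrho z).$$

For $x\in P$ and $|z|\le1$, the ball of radius $\delta\varrho$ about $y$ lies in $P$. So $W$ is smooth and convex on a neighborhood of $P$. Also, convexity gives $|\nabla V(y)|\le\omega(\delta\varrho)/(\delta\varrho)$ wherever this gradient exists.

Since $|y-x|\le\delta\operatorname{diam}P$, we obtain, for almost every $z$,

$$\langle\nabla V(y),f(x,u)\rangle\le1+L|y-x|\,|\nabla V(y)|\le1+\frac{L\operatorname{diam}P}{\varrho}\,\omega(\delta\varrho).$$

Thus, as $\delta\to0$, we have $W\to V$ and $\langle\nabla W,f\rangle\le1+o(1)$, both uniformly.

For each $\delta$, add to $W$ a sufficiently small positive multiple of $|x|^2$, so that its Hessian is positive definite on $P$. Approximate the result in $C^2(P)$ by a polynomial, and divide by a factor $1+o(1)$. We obtain admissible polynomials converging uniformly to $V$. ∎

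## 5 Construction of Reactors

### 5.1 A Linear Program

Once the compositions of the tanks are prescribed, equations (3) are linear in the flows and volumes, as exploited in [4, 19]. We add the option of buying any composition at a high price $\Lambda$. This makes the program feasible and bounds its dual solutions.

Fix $\Lambda>0$ and $c'\in\operatorname{int}P$. Choose a dense sequence $(x_a,u_a)$, $a\ge0$, in $P\times U$, such that $x_0=c_0$, $x_1=c'$, and every vertex of $P$ occurs among the $x_a$. Take $N$ large enough to include the vertices.

The variables are $q_{ba},w_a,s_a\ge0$ for $0\le a,b\le N$, with $w_a=0$ unless $x_a\in\operatorname{int}P$. Let $m_N$ be the minimum of $\sum w_a+\Lambda\sum s_a$ subject to

$$\begin{aligned}\sum_b(q_{ba}-q_{ab})+s_a-\delta_{a0}\sum_bs_b&=\delta_{a1}-\delta_{a0},\\ \sum_bq_{ba}(x_b-x_a)+w_af(x_a,u_a)&=0\end{aligned} \tag{7}$$

for all $a$, where $\delta_{ab}$ is the Kronecker symbol. In words, a flow $s_a$ of composition $x_a$ enters node $a$, a flow $1-\sum s_b$ of feed enters node $0$, and a unit flow leaves node $1$. The program is feasible: take $s_1=1$ and all other variables zero. The sequence $m_N\ge0$ is nonincreasing.

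**Lemma 5.1** There is a continuous convex function $V:P\to[0,\Lambda]$, satisfying the hypothesis of Lemma 4.3, with $V(c_0)=0$ and $V(c')=\lim m_N$.

*Proof.* By linear programming duality, there are multipliers $\varphi_a\in\mathbb R$ and $p_a\in\mathbb R^d$ with $\varphi_1-\varphi_0=m_N$ and

$$\varphi_b\ge\varphi_a+\langle p_a,x_b-x_a\rangle,\qquad\varphi_a-\varphi_0\le\Lambda,\qquad\langle p_a,f(x_a,u_a)\rangle\le1.$$

These inequalities correspond to $q_{ba}$, $s_a$, and $w_a$ respectively, so the last is asserted only for interior $x_a$. Normalize $\varphi_0=0$ and define

$$V_N(x)=\max\Big\{0,\ \max_a\big(\varphi_a+\langle p_a,x-x_a\rangle\big)\Big\}.$$

Then $V_N$ is convex and $V_N(x_a)=\max\{0,\varphi_a\}$. In particular, $V_N(c_0)=0$ and $V_N(c')=m_N$. Since the vertices are nodes, $0\le V_N\le\Lambda$ on $P$. At each interior node, $V_N$ has a subgradient $p$ with $\langle p,f(x_a,u_a)\rangle\le1$: take $p=p_a$ if $\varphi_a\ge0$, and $p=0$ otherwise.

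Uniformly bounded convex functions are locally equi-Lipschitz in the interior of their domain. So a subsequence of $V_N$ converges locally uniformly on $\operatorname{int}P$ to a convex function $V$, and $V(c')=\lim m_N$.

Let $V$ be differentiable at $x\in\operatorname{int}P$, and let $u\in U$. Choose nodes $a(N)\le N$ converging to $(x,u)$. The corresponding subgradients are bounded. Each of their limit points is a subgradient of $V$ at $x$, and hence equals $\nabla V(x)$. This proves (4) at $x$.

Finally, a bounded convex function on the interior of a polytope extends to a continuous convex function on the polytope [26, Theorem 10.3]. The inequalities $0\le V_N((1-t)c_0+tc')\le t\Lambda$ pass to the limit for $0<t\le1$, so the extension vanishes at $c_0$. ∎

**Proposition 5.2** Part c of Theorem 1 implies Part b.

*Proof.* We may assume $\varepsilon<1$. Put $\Lambda=(T+1)/\varepsilon$. Pick $o\in\operatorname{int}P$ and let $c'=(1-t)c+to$, with $t\in(0,1)$ so small that $|c'-c|\le\varepsilon$ and $t\Lambda<\varepsilon$. Lemmas 5.1 and 4.3 give

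$$\lim m_N=V(c')\le(1-t)V(c)+t\Lambda<T+\varepsilon.$$

For large $N$, an optimal solution of (7) therefore has $\sum w_a\le T+\varepsilon$ and $\sum s_a\le\varepsilon$. In particular, the flow of feed is positive.

It remains to remove the nodes of zero volume. By (7), the composition of such a node is the flow-weighted mean of its incoming streams, external ones included, provided there are any. Route each of these streams directly to the destinations of the node, in proportion to the outgoing flows, and delete the node. Discard any flow from a node to itself. This preserves the other balances, the product, and the impurity. After finitely many such steps we have the required network. ∎

**Remark 5.3** The steady state just constructed may be unstable, but proportional inflow feedback, as in [28], stabilizes it locally. Every steady composition $\bar x_a$ of a tank is interior. Give tank $a$ an additional inflow $\eta>0$ of composition $\bar x_a-\gamma(x_a-\bar x_a)$, and an equal additional outflow. The steady state is unchanged, and the diagonal block of the Jacobian acquires the term $-\eta(1+\gamma)w_a^{-1}I$. For large $\gamma$ the steady state is locally exponentially stable, however small $\eta$ may be. □

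### 5.2 Passage to the Limit

**Proposition 5.4** Part b of Theorem 1 implies Part a.

*Proof.* Consider first one tank network, with tanks of zero throughput deleted. Let $Z$ be the Markov chain that starts at $b$ with probability $q_{b*}$, jumps from tank $a$ to $b$ at rate $q_{ba}/w_a$, and is absorbed at the inlets. Let $\theta$ be the absorption time, and put

$$X_t=x_{Z_t},\qquad A_t=\int_0^{t\wedge\theta}f(x_{Z_s},u_{Z_s})\,ds.$$

By (3), $X+A$ is a martingale, and $\mathbb EX_0$ is the product of the network.

Let $Q_a$ be the throughput of tank $a$. The expected numbers of visits to the tanks form the least nonnegative solution of

$$n_a=q_{a*}+\sum_{a'}n_{a'}\,q_{aa'}/Q_{a'}.$$

The $Q_a$ also solve this system, so $n_a\le Q_a$. Each visit to $a$ has mean duration $w_a/Q_a$, and hence $\mathbb E\theta\le\sum w_a$. Likewise, the probability of absorption at an inlet is at most the flow from that inlet. So $\mathbb P(X_\theta\ne c_0)$ is at most the impurity.

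Apply this to the networks of Part b with $\varepsilon=1/n$, obtaining $(X^n,A^n,\theta_n)$. We use the criterion of Meyer and Zheng [23]. It states that uniformly bounded adapted càdlàg processes whose conditional variations

$$\sup_{t_0<\dots<t_l}\ \sum_i\mathbb E\big|\mathbb E[X_{t_{i+1}}-X_{t_i}\mid\mathcal F_{t_i}]\big|$$

are uniformly bounded have tight laws on the space of càdlàg paths, under convergence in measure on bounded intervals. Here these variations are at most $(T+1)\max|f|$.

The $A^n$ are uniformly Lipschitz and the $\theta_n$ have bounded means. Passing to a subsequence and using Skorokhod's representation theorem, we may assume that, almost surely, $X^n\to X$ in measure, $A^n\to A$ locally uniformly, and $\theta_n\to\theta$. Along a further subsequence, $X^n_t\to X_t$ in probability for all $t$ in a set $\mathcal T$ of full measure. We remove from $\mathcal T$ the atoms of $\theta$.

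Fatou's lemma gives $\mathbb E\theta\le T$. For $t\in\mathcal T$ we have $X_t=c_0$ almost surely on $\{\theta<t\}$, since the impurities tend to zero. By right continuity, $X_t=c_0$ for all $t\ge\theta$.

For each $v\in\mathbb R^d$ and $s<t$, the inequality

$$\langle v,A^n_t-A^n_s\rangle\le\int_s^t\mathbf 1_{\{r<\theta_n\}}\max_{u\in U}\langle v,f(X^n_r,u)\rangle\,dr$$

passes to the limit. Differentiating, for a countable dense set of $v$, gives $\dot A_t\in\operatorname{conv}f(X_t,U)$ for almost every $t<\theta$, and $\dot A_t=0$ for almost every $t>\theta$.

Take the filtration generated by $Y_t=(X_t,A_t,\mathbf 1_{\{\theta\le t\}})$. Let $s<t$ be in $\mathcal T$, and let $g$ be a bounded continuous function of the values of $Y$ at finitely many times in $\mathcal T\cap[0,s]$. Then

$$\mathbb E\big[g\,(X_t+A_t-X_s-A_s)\big]=0,$$

because the corresponding identity holds for each $n$. By right continuity, $X+A$ is a martingale. Its mean at times in $\mathcal T$ is $\lim\mathbb EX^n_0=c$, so $\mathbb EX_0=c$. ∎

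### 5.3 Proof of Theorem 1

Lemma 4.1 gives a $\Rightarrow$ c, Proposition 5.2 gives c $\Rightarrow$ b, and Proposition 5.4 gives b $\Rightarrow$ a. ∎

## 6 Recycle

### 6.1 A Maximum Principle

**Lemma 6.1** Let $\ell$ be a linear functional, and let $m$ be its maximum over the states of a block. Suppose that $\ell<m$ at the feed and at all outlets entering the block from other blocks. Then some state $c$ of the block has $\ell(c)=m$ and $\ell(f(c))\ge0$.

*Proof.* Every mixture used in the block has $\ell\le m$. If the maximum is attained at the inlet of a tube, it is also attained at an outlet of the block. So it is attained in a tank, or in a tube at some time $t>0$.

In a tank, $t\,\ell(f(c))=m-\ell(y)\ge0$. In a tube, the function $\phi=m-\ell(c)\ge0$ satisfies $\dot\phi+\beta\phi\ge-\ell(f(c))$. If $\ell(f(c(t)))<0$, then $\phi\exp\int\beta$ is strictly increasing just before $t$. This contradicts $\phi(t)=0$. ∎

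### 6.2 A Field That Needs $k$ Reactors

Let $\sigma(x)=x_1+x_2+x_3$ and $\Delta=\{x\in\mathbb R^3_{\ge0}:\sigma(x)\le1\}$. Let $\nu_t$ be the unit vector at angle $2\pi t/k$ in the plane $\sigma=0$. With indices modulo $k$, put

$$v_j=\tfrac14(1,1,1)+\tfrac18\nu_j,\qquad\psi_j=\nu_{j-2/3}.$$

The angles from $\psi_j$ to $\nu_{j-1}$ and $\nu_j$ are $2\pi/(3k)$ and $4\pi/(3k)<\pi/2$. The angle to any other $\nu_i$ is at least $8\pi/(3k)$. Therefore

$$\langle\psi_j,v_{j-1}\rangle>\langle\psi_j,v_j\rangle>\max\{0,\langle\psi_j,v_i\rangle\}\qquad(i\ne j-1,j). \tag{8}$$

Choose $\alpha>0$ so large that the vectors

$$d_j=(2+\alpha)v_j-\alpha v_{j-1}$$

satisfy $\langle\psi_j,d_j\rangle\le0$.

It suffices to prove Theorem 3 for small $r$, and below "small" depends only on $k$. Let $B_j$ be the closed ball of radius $r$ about $v_j$. These balls are disjoint and interior to $\Delta$. Put $h=\sum_jb_jd_j$, where $b_j\ge0$ is continuous, vanishes outside $B_j$, and equals $1$ within distance $r/2$ of $v_j$.

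Consider any system with three distinguished concentrations $x=(x_1,x_2,x_3)$ whose rates, at every state of the class, have the form

$$s\,h(x)-x+\zeta,\qquad s\ge0,\quad|\zeta|\le r/2. \tag{9}$$

Here $s$ and $\zeta$ may depend on the whole state.

**Lemma 6.2** If the feed has $|x|\le r$ and all blocks have fewer than $k$ reactors, then $|x|\le r$ throughout the flowsheet.

*Proof.* The blocks can be ordered so that each receives streams only from itself, the feed, and earlier blocks. By induction, consider a block all of whose external streams have $|x|\le r$. Lemma 6.1 and (9) give the following.

$(*)$ If $n$ is a unit vector and the maximum of $\langle n,x\rangle$ over the block exceeds $r$, then it is attained in some $B_i$ with $\langle n,d_i\rangle>0$.

Let $I$ be the set of $j$ such that the block has a state with $x\in B_j$. If $I$ is empty, then $(*)$ gives $|x|\le r$, as required. We assume that $I$ is nonempty and find $k$ distinct outlets in the block.

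Let $j\in I$, and apply $(*)$ with $n=\psi_j$. The maximum is at least $\langle\psi_j,v_j\rangle-r>r$. It is attained in a ball $B_i$ with $i\ne j$ and $\langle\psi_j,v_i\rangle\ge\langle\psi_j,v_j\rangle-2r$. For small $r$, (8) forces $i=j-1$. So $j-1\in I$, and consequently $I$ contains every index.

Put $l=\frac18-2r$. We claim that for each $j$, some outlet of the block has $\langle\nu_j,x\rangle>l$. Otherwise all its tanks, and all mixtures used in it, have $\langle\nu_j,x\rangle\le l$. For small $r$, the slab $l<\langle\nu_j,x\rangle<l+r$ meets none of the balls. In this slab, the derivative of $\langle\nu_j,x\rangle$ along a tube is at most $-l+r/2<0$. So no tube crosses the slab, contradicting $j\in I$.

Finally, $(*)$ shows that $\langle n,x\rangle\le\frac18+r$ throughout the block, for every unit vector $n$ in the plane $\sigma=0$. If one outlet served for two indices $i\ne j$, we would have

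$$2l<\langle\nu_i+\nu_j,x\rangle\le2\cos(\pi/k)\,(\tfrac18+r),$$

which is false for small $r$. Thus the block has at least $k$ outlets, a contradiction. ∎

### 6.3 Proof of Theorem 3

We realize (9) by the standard devices of polynomial approximation and auxiliary fuel and waste species.

*The four-species system.* Since $h$ is supported in the interior of $\Delta$, there are polynomials $\pi_i$ such that the field $p_i(x)=(1-\sigma(x))\,x_i\,\pi_i(x)$ satisfies $|p-h|\le r/4$ on $\Delta$. Introduce a species $S$. For each nonzero monomial $\gamma x^y$ of $\pi_i$, let $Y=\sum_jy_jX_j$ and take the reaction

$$S+X_i+Y\to2X_i+Y\quad(\gamma>0),\qquad S+X_i+Y\to2S+Y\quad(\gamma<0), \tag{10}$$

with rate constant $|\gamma|$. Add the reactions $X_i\to S$ with rate constant $1$. On the class $S+\sigma(x)=1$ we get $\dot x=p(x)-x$, which has the form (9).

*The deficiency zero system.* Introduce a fuel $F$, and a separate waste species $W_\rho$ for each reaction $\rho$ above. Add $W_\rho$ to the product side of $\rho$. In each reaction (10), also add $F$ to the reactant side and divide the rate constant by a number $F_0$. Then add all reverse reactions, with a common rate constant $\kappa>0$.

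Each reversible pair has its own waste species, so the forward reaction vectors are linearly independent. The number of complexes minus the number of linkage classes is at most the number of pairs. Hence the deficiency is zero.

Give mass $2$ to $F$ and the $X_i$, and mass $1$ to $S$. Every reaction is then balanced by giving its waste species mass $1$ or $3$. So the system conserves mass.

Let $P$ be the class of the state $S=1$, $F=F_0$, $x=0$, $W=0$. It is compact. On it, $S=1-\sigma(x)$, and $F_0-F$ is the total waste of the reactions (10). With $s=F/F_0\in[0,1]$,

$$\dot x=s\,p(x)-x+(\text{reverse terms}). \tag{11}$$

The feeds allowed are the points of $P$ with $|x|<r/4$ and all $W_\rho<1$.

*Choice of constants.* Let $C$ bound the rates of all reactions of the four-species system on $\Delta$. Let $\Omega_j$ be the set of states with

$$|x-v_j|\le r/2,\qquad0\le W_\rho\le C+1,$$

and with $S$ and $F$ determined by the two relations above. Choose $F_0$ so large that $s\ge1/2$ and $(1-s)|d_j|\le r/4$ on each $\Omega_j$. On these sets all forward rates are at most $C$ and bounded away from zero.

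Now choose $\kappa$ so small that all net reaction rates are nonnegative on the $\Omega_j$, and the reverse terms in (11) have norm at most $r/4$ on $P$ and on the $\Omega_j$. Then (9) holds on these sets, and Lemma 6.2 proves Part b.

*The loop.* Take $k$ tanks of unit volume. Tank $j$ receives flow $\alpha$ from tank $j-1$ and unit flow from the feed, and sends unit flow to the outlet. The steady-state equations for the compositions $c^j$ are

$$(1+\alpha)c^j-\alpha c^{j-1}=c_0+f(c^j). \tag{12}$$

The equations for $S$ and $F$ follow from the others. For $c^j\in\Omega_j$, the remaining equations read

$$\begin{aligned}(2+\alpha)(x^j-v_j)-\alpha(x^{j-1}-v_{j-1})&=x^{\rm feed}+(s(c^j)-1)d_j+\zeta(c^j),\\(1+\alpha)W^j_\rho-\alpha W^{j-1}_\rho&=W^{\rm feed}_\rho+(\text{net rate of }\rho\text{ at }c^j).\end{aligned}$$

The first right side has norm at most $r$, and the second lies in $[0,C+1]$. Solving the cyclic linear systems on the left expresses $2(x^j-v_j)$ and $W_\rho^j$ as convex combinations of the respective right sides. This defines a continuous map of the compact convex set $\prod_j\Omega_j$ into itself.

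By Brouwer's theorem the map has a fixed point, which solves (12). Each $c^j-c_0$ is then an average of values of $f$, so $c^j\in P$. In every tank $x_1\ge\frac18-\frac r2\ge\frac1{10}$, which proves Part a.

The same argument, with $s=1$ and without the waste variables, applies to the four-species system. ∎

## 7 Proof of Theorem 4

### 7.1 The Lower Bound

Put $a=1/(\lambda-1)$. On the open positive quadrant define

$$V(x,y)=\max\{0,\,(s-1)x\},\qquad s=\Big(\frac{x}{(2\lambda-1)y}\Big)^{a}.$$

The function $x^{1+a}y^{-a}$ is the perspective of the convex function $t^{-a}$. So $V$ is convex and homogeneous of degree one, and hence subadditive.

Given a scheme, let $\xi_i=(x_i,y_i)$, and let $s_i$ be the corresponding value of $s$. Choose the subgradient

$$p_i=\big((1+a)s_i-1,\ -as_ix_i/y_i\big)\quad\text{if }s_i>1,\qquad p_i=0\quad\text{otherwise.}$$

Homogeneity gives $\langle p_i,\xi_i\rangle=V(\xi_i)$ and $\langle p_i,\xi_j\rangle\le V(\xi_j)$. Pair the two equations (6) with $p_i$ and sum over $i$. The result is

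$$\sum_ie_iV(\xi_i)=\sum_{i,j\ge1}k_{ji}\big(\langle p_i,\xi_j\rangle-V(\xi_j)\big)+\sum_i\big\langle p_i,\ k_{0i}(1,1)-k_{i0}(x_i,\lambda y_i)\big\rangle. \tag{13}$$

The first sum on the right is nonpositive. In the second, only states with $s_i>1$ and $k_{0i}>0$ contribute. For these, $1+a=a\lambda$ and $ax_i/y_i>a(2\lambda-1)=2+a$ give

$$\langle p_i,(x_i,\lambda y_i)\rangle=-x_i,\qquad\langle p_i,(1,1)\rangle<-s_i-1<-2.$$

With $u=k_{0i}$ and $v=k_{i0}x_i$, the $i$th term is therefore at most $v-2u$. Moreover,

$$v-2u\le(v-u)\ln(v/u).$$

This is clear if $u\ge v$. If $u<v$, it follows from $v-2u\le(v-u)^2/v$ and $\ln(v/u)\ge1-u/v$.

Thus the right side of (13) is at most $D$. If the error is $\varepsilon'\le\varepsilon$, subadditivity gives

$$D\ge V(J,\varepsilon'J)\ge J\big(((2\lambda-1)\varepsilon)^{-a}-1\big).$$

### 7.2 The Upper Bound

Take the chain with

$$k_{i,i+1}=1,\quad k_{i+1,i}=(i+1)^{-2}\quad(1\le i<N),\qquad k_{i0}=\frac2i,\quad k_{0i}=i^{-2\lambda-2}\quad(1\le i\le N).$$

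Let $e_N=1$, and let all other constants be zero. In what follows, $c$, $C$, and the constants implicit in $\asymp$ are positive and depend only on $\lambda$. We claim that, for $\mu\in\{1,\lambda\}$, the solution of (6) satisfies

$$z_i\asymp i^{-2\mu}. \tag{14}$$

Dropping nonnegative terms in (6) gives $z_1\ge1/(1+2\mu)$ and $z_i\ge z_{i-1}/(1+2\mu/i+i^{-2})$ for $i\ge2$. This proves the lower estimate.

For the upper estimate, let $n_i=z_i-(i+1)^{-2}z_{i+1}$ be the net forward flux, with $z_{N+1}=0$ and $n_0=0$. Equation (6) becomes

$$n_i+\frac{2\mu}i z_i=n_{i-1}+i^{-2\lambda-2}.$$

Let $\Pi_i=\prod_{l=1}^i(1+2\mu/l)\asymp i^{2\mu}$, with $\Pi_0=1$. Since $z_i\ge n_i$, induction gives

$$\Pi_in_i\le\sum_{l\le i}\Pi_{l-1}\,l^{-2\lambda-2}\le C.$$

Hence $z_i\le Ci^{-2\mu}+z_{i+1}/4$, and backward induction gives $z_i\le2Ci^{-2\mu}$. This proves (14).

By (14), for either ligand, the fluxes in both directions along the edges $\{0,i\}$ and $\{i,i+1\}$ lie between $ci^{-2\lambda-2}$ and $Ci^{-2}$. The total dissipation of both ligands is therefore at most $C\sum_ii^{-2}(1+\ln i)$, which is bounded independently of $N$.

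Also, $J=x_N\asymp N^{-2}$, and the error is $y_N/x_N\asymp N^{-2(\lambda-1)}$. We may thus choose $N\asymp\varepsilon^{-1/(2(\lambda-1))}$ so that the error is at most $\varepsilon$. The cost is then at most $CN^2\le C_\lambda\varepsilon^{-1/(\lambda-1)}$. ∎
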